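\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Four equal masses for every exponent]{Planar Central Configurations of Four Equal Masses for Every Real Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the planar central configurations of four equal masses for every real force exponent $A\neq0$. The classification was known for $A\ge2$. Besides the square and the centered equilateral triangle, there are a collinear configuration, a concave kite, an isosceles trapezoid and a convex kite. Each is unique, and we determine the exact set of exponents for which it exists. For all $A>0$ we also compute the Morse indices. The uniqueness of the concave kite extends to an interior mass $m$ if $0<A\le4$, or if $A>0$ and $m\ge1$, but it fails for some small $m$ when $A$ is large. The proofs use no computer calculations.
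\end{abstract}
\maketitle

\section{Introduction}

Central configurations are the shapes of the homographic motions of the $N$-body problem. For four bodies with Newtonian attraction their number is finite \cite{HM}, and Tomar \cite{Tomar} recently proved that the convex one is unique for each cyclic order. Concave configurations can be degenerate, and they are less well understood.

We consider distinct points $q_1,\dots,q_4\in\mathbb R^2$ with masses $m_i>0$, center of mass $c$ and mutual distances $r_{ij}$. They form a central configuration for the exponent $A$ if
\begin{equation}\label{cc}
\lambda(q_i-c)=\sum_{j\ne i}m_j\frac{q_i-q_j}{r_{ij}^A},\qquad i=1,\dots,4,
\end{equation}
for some $\lambda$, which is then positive. The Newtonian case is $A=3$, and the vortex case is $A=2$. For $A=0$ every configuration is central. We count configurations up to similarity and relabeling of equal masses.

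For four equal masses, Albouy \cite{A95} proved that there is an axis of symmetry, under a convexity hypothesis on the potential. He then found all solutions for $A=2$ and $A=3$ \cite{A96}. Hampton \cite{Hampton} treated $A>3$. Huangfu and Shen \cite{HS} treated $2<A\le3$, using computer-generated polynomial certificates, and thereby answered Problem~11 of \cite{ACS}. For negative exponents, Albouy, Fu and Sun \cite[Remark~2]{AFS} note that their symmetry theorem has counterexamples, and Nurowski \cite{Nur} found continua of central configurations of six equal masses.

Our first result covers all exponents. Let $A_*\approx-5.32$ be the negative root of $1-A=2^{-A/2}$.

\begin{theorem}\label{main}
Let $A\ne0$ be real. The planar central configurations of four equal masses are the square, the equilateral triangle with a body at its center, and the following:
\begin{enumerate}
\item one collinear configuration, if $A>-1$;
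\item one further concave kite, if $A>-4/3$ and $A\ne1,2$;
\item one non-square isosceles trapezoid, if $A_*<A<-4$;
\item one non-square convex kite, if $A<A_*$.
\end{enumerate}
There are no others. The configurations with exactly one reflection axis are those in \textup{(2)--(4)}.
\end{theorem}

In the notation $a=-A/2$ of \cite{ACS}, this determines all $a<0$ for which Problem~11 has a positive answer.

\begin{corollary}\label{cor}
For $a<0$ with $a\neq-1,-1/2$, exactly one central configuration of four equal masses has a single reflection axis. For $a=-1$ and $a=-1/2$ there is none.
\end{corollary}

The second result concerns Hampton's function $f_A$, recalled in Section~\ref{sec:morse}. The case $A>2$ is due to \cite{Hampton,HS}.

\begin{theorem}\label{morse}
For $A>0$ with $A\ne1,2$, all collision-free critical points of $f_A$ are nondegenerate modulo rotation, and the Morse polynomial is
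\[
M_A(s)=\begin{cases}6+24s+20s^2,&0<A<1\text{ or }A>2,\\ 14+24s+12s^2,&1<A<2.\end{cases}
\]
For $A=1,2$ only the centered triangle is degenerate, with nullity two modulo rotation.
\end{theorem}

The method also allows the interior mass to vary. Put $\gamma=A/2$ and
\[
m_*(A)=\frac{3\,\bigl(1+(\gamma-1)3^\gamma\bigr)}{3^\gamma\,(3^\gamma-1-\gamma)},\qquad A>0 .
\]

\begin{theorem}\label{mass}
Let $A>0$, and consider central configurations of the masses $(1,1,1,m)$ with $q_4$ inside the triangle $q_1q_2q_3$. Suppose that $A\le4$ or $m\ge1$. Apart from the centered equilateral triangle, there is exactly one such configuration if $m\ne m_*(A)$, and it is a kite. There is none if $m=m_*(A)$.

The hypothesis cannot be dropped: for every sufficiently large $A$, some $m$ admits at least two such kites besides the centered triangle.
\end{theorem}

For $A=3$, $m_*$ is Palmore's degenerate mass \cite{Palmore,MS}. Newtonian kites with three equal masses are studied in \cite{BLP,KE}, and those with general masses in \cite{Leandro,Roberts}.

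We work with Dziobek's equations \cite{Dz}, in the form used in \cite{A95,AFS}. Concave kites become the zeros of a function $h(\beta)$, where $\beta=1$ is the centered triangle. We show that $h'(\beta)$ has the sign of $1-\beta$ at every other zero. Counting solutions by such a sign is a standard device, used in \cite{Roberts,HS}. Here the sign is decided by the minimum of a quadratic polynomial, which we estimate uniformly in the exponent. Our upper bounds use trial points, in the same spirit as Tomar's choice of centers \cite{Tomar}. The range $A<-2$ also needs a new symmetry argument.

Section~\ref{sec:red} proves symmetry and derives the reduced equations. Section~\ref{sec:deg} locates the degenerate exponents, and Section~\ref{sec:concave} counts the concave kites. Section~\ref{sec:rest} treats the convex and collinear cases, and Section~\ref{sec:morse} computes the indices.

\section{Symmetry and the reduced equations}\label{sec:red}

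The masses are $(1,1,1,m)$, and $m=1$ whenever $A<0$. Put
\[
s_{ij}=r_{ij}^2,\qquad \psi(s)=s^{-\gamma},\qquad S_{ij}=\psi(s_{ij}),\qquad
g(z)=(1-\gamma z)^{-1/\gamma}\quad(\gamma z<1).
\]
Then $g(0)=1$ and $g'=g^{1+\gamma}$. Hence $g$ is increasing, convex for $A\ge-2$, and concave for $A\le-2$. For $A<0$ we write $\delta=-\gamma$ and $p=1/\delta$, so that $g(z)=(1+\delta z)^p$.

Square brackets denote divided differences. Recall that $f[x_0,\dots,x_j]$ is an average of $f^{(j)}/j!$, and is nondecreasing in each argument if $f^{(j+1)}\ge0$.

\subsection{Dziobek's equations and symmetry}

The following lemma is classical.

\begin{lemma}\label{dz}
A noncollinear configuration is central with $\lambda=\sum m_i$ if and only if there is $d\in\mathbb R^4$ with
\[
\sum m_id_i=0,\qquad \sum m_id_iq_i=0,\qquad s_{ij}=g(d_id_j).
\]
In this case no $d_i$ vanishes, and $\sum_{j\ne i}m_jd_js_{ij}$ is independent of $i$.
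\end{lemma}

\begin{proof}
Equation \eqref{cc} reads $\sum_{j\ne i}m_im_j(1-S_{ij})(q_i-q_j)=0$, which gives sufficiency. Conversely, complete $m_im_j(1-S_{ij})$ to a symmetric matrix with zero row sums. Each row is a multiple of the affine relation $\Delta\neq0$ defined by $\sum\Delta_i=0$ and $\sum\Delta_iq_i=0$. So the matrix is $\gamma\kappa\Delta\Delta^T$ for some $\kappa$, and $s_{ij}-1$ has the sign of $\kappa\Delta_i\Delta_j$. Since
\[
\sum_{i<j}\Delta_i\Delta_j(s_{ij}-1)=\tfrac12\sum\Delta_i^2>0,
\]
we have $\kappa>0$. Take $d_i=\sqrt\kappa\,\Delta_i/m_i$.

If $d_i=0$, the other three bodies are collinear and equidistant from $q_i$, which is impossible. Finally, $\sum_jm_jd_j|x-q_j|^2$ does not depend on $x$.
\end{proof}

If $m_i=m_j=1$ and $d_i\ne d_j$, subtracting the sums for $i$ and $j$ gives
\begin{equation}\label{pair}
s_{ij}=\sum_{l\ne i,j}m_ld_l^2\,g[d_ld_i,d_ld_j].
\end{equation}
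Parts (a) and (b) below are essentially due to Albouy \cite{A95,A96}; see also \cite{AFS}. We include proofs that cover our masses and exponents.

\begin{proposition}\label{sym}
Consider a noncollinear central configuration.
\begin{itemize}
\item[(a)] If $A\ge-2$ and $q_4$ is interior, then two of $d_1,d_2,d_3$ are equal.
\item[(b)] If $A\ge-2$, $m=1$ and the configuration is convex, then it is a square.
\item[(c)] If $A<-2$ and the $d_i$ are distinct, then $d_2=-d_1$ and $d_4=-d_3$ after relabeling.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Otherwise we may assume $d_1>d_2>d_3>0>d_4$, so that $s_{12}>s_{13}$. By convexity,
\[
d_3^2g[d_3d_1,d_3d_2]<d_2^2g[d_2d_1,d_2d_3],\qquad g[d_4d_1,d_4d_2]\le g[d_4d_1,d_4d_3].
\]
Then \eqref{pair} gives $s_{12}<s_{13}$, a contradiction.

(b) We may assume $d_1\ge d_2>0>d_3,d_4$ and $d_1d_2\le d_3d_4$. If $d_1=d_2$, this forces $d_3=d_4=-d_1$, which gives the square. Otherwise put $\alpha=d_1/(d_1+d_2)$ and $\alpha'=|d_3|/(d_1+d_2)$. We have $g[d_ld_1,d_ld_2]\le g[d_ld_1,0]$ for $l=3,4$. So \eqref{pair} and Stewart's theorem give
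\[
\alpha s_{12}\le1-\alpha's_{13}-(1-\alpha')s_{14}=1-(1-\alpha)^2s_{12}-\alpha'(1-\alpha')s_{34}.
\]
Since $s_{12},s_{34}>1$ and $\alpha'(1-\alpha')\ge\alpha(1-\alpha)$, the right side is less than $\alpha$. This contradicts $s_{12}>1$.

(c) Let $G'=g$. By Lemma~\ref{dz}, $d$ is a critical point of $W=\sum_{i<j}G(d_id_j)$ on the hyperplane $\sum d_i=0$. As the $d_i$ are distinct, their elementary symmetric functions $e_2,e_3,e_4$ are local coordinates there. Hence $\partial W/\partial e_3=0$.

Let $\theta_1,\theta_2,\theta_3$ be the three numbers of the form $d_1d_2+d_3d_4$. They are the roots of the resolvent cubic $\theta^3-e_2\theta^2-4e_4\theta+4e_2e_4-e_3^2$. Therefore
\[
\Pi(y):=\prod_{i<j}(y+d_id_j)=\prod_{l=1}^3(y^2+y\theta_l+e_4)
\quad\text{satisfies}\quad \frac{\partial\Pi}{\partial e_3}=2e_3y^3 .
\]
Since $0<p<1$, there is $C>0$ with
\[
g(z)=C\int_0^\infty\Bigl(1-\frac{pu}{y+z}\Bigr)u^{p-1}\,du,\qquad y=p(1+u).
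\]
Because $\sum_{i<j}d_id_j=e_2$ does not depend on $e_3$, we obtain
\[
0=\sum_{i<j}g(d_id_j)\frac{\partial(d_id_j)}{\partial e_3}=-2Cp\,e_3\int_0^\infty\frac{y^3u^p}{\Pi(y)}\,du .
\]
The integrand is positive, so $e_3=0$. Thus the $d_i$ are the roots of an even polynomial.
\end{proof}

\subsection{Kite coordinates}

When two of the $d_i$ are equal we can write
\[
d=\sqrt\nu\,(1,1,\beta,-n/m),\qquad n=\beta+2,\qquad \beta\ge-1 .
\]
The configuration is concave for $\beta>0$ and convex for $\beta<0$. For $m=1$, $\beta=-1$ is the square. Throughout we put
\[
k=\beta-1,\qquad \tau=\beta+1,\qquad t=\beta/n,\qquad \mu=n\nu/m .
\]
The indices $0,1,2,3$ stand for the pairs $12,13,14,34$, so that
\[
(z_0,z_1,z_2,z_3)=(\nu,\nu\beta,-\mu,-\mu\beta),\qquad s_i=g(z_i),\qquad S_i=1-\gamma z_i .
\]
The midpoint $o$ of $q_1q_2$ satisfies $2(q_3-o)=n(q_3-q_4)$ and $2(q_4-o)=\beta(q_3-q_4)$. Hence $(\nu,\beta)$ gives a central configuration if and only if
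\begin{equation}\label{kite}
4s_1=s_0+n^2s_3,\qquad 4s_2=s_0+\beta^2s_3 .
\end{equation}
Different values of $\beta$ give different shapes.

From here to the end of Section~\ref{sec:concave}, let $\beta>0$. With $G'=g$, put
\[
W(\nu,\beta)=G(z_0)+2G(z_1)+2mG(z_2)+mG(z_3),\qquad h=s_1-s_2-\tau s_3 .
\]
Then
\begin{equation}\label{grad}
\begin{gathered}
W_\nu=s_0+2\beta s_1-2ns_2-n\beta s_3,\qquad W_\beta=2\nu h,\\
2\beta h-W_\nu=4s_2-s_0-\beta^2s_3 .
\end{gathered}
\end{equation}
So \eqref{kite} is equivalent to $W_\nu=h=0$.

We have $W_{\nu\nu}>0$, and $W_\nu<0$ at $\nu=0$. If $A>0$, then $W_\nu\to+\infty$ at the upper end of the range of $\nu$. If $-2<A<0$ and $\beta\ge1$, then at the upper end $s_3=0$, $s_1\ge1+1/n$ and $s_2\le1-1/\beta$. There $W_\nu\ge2(\beta/n+n/\beta)-3>0$. In both cases $W_\nu=0$ defines a smooth function $\nu(\beta)$. We write $h(\beta)$ for the restriction of $h$ to its graph.

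Put $F_i=\nu g'(z_i)$ for $i=0,1$, and $F_i=\mu g'(z_i)$ for $i=2,3$. Let $Q=Q_{\rm out}+Q_{\rm in}$, where
\begin{align*}
Q_{\rm out}(\kappa)&=F_0\kappa^2+2\beta^2F_1(1-\kappa)^2,\\
Q_{\rm in}(\kappa)&=2nF_2(\kappa-t)^2+n\beta^2F_3(1+t-\kappa)^2 .
\end{align*}

\begin{lemma}\label{slope}
At a zero of $h$ we have $2\beta^2h'(\beta)=\min_\kappa Q(\kappa)-2\beta^2s_3$.
\end{lemma}

\begin{proof}
The second derivative of $W$ in the direction $(\dot\nu,\dot\beta)=(-\kappa\nu,\beta)$ is
\[
\nu Q(\kappa)+4\dot\nu\dot\beta h-2\nu\beta^2s_3 .
\]
Since $W_{\nu\nu}>0$, its minimum over $\kappa$ is $\beta^2\frac{d^2}{d\beta^2}W(\nu(\beta),\beta)$. At a zero of $h$ this equals $2\nu\beta^2h'$.
\end{proof}

\subsection{Identities at a nontrivial solution}

A solution of \eqref{kite} with $\beta>0$ and $\beta\ne1$ is called \emph{nontrivial}. Define the positive numbers
\[
T=\nu g[z_0,z_1]=\frac{s_1-s_0}{k},\qquad V=\mu g[z_2,z_3]=\frac{s_2-s_3}{k}.
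\]
From the definitions,
\begin{gather}
S_3-S_1=\beta(S_2-S_0),\qquad m(S_3-S_2)=n(S_0-S_1),\label{S}\\
F_i=\frac{s_i}{S_i}\,\frac{S_0-S_1}{\gamma k}\quad(i=0,1),\qquad
F_i=\frac{s_i}{S_i}\,\frac{S_3-S_2}{\gamma k}\quad(i=2,3).\label{F}
\end{gather}
These relations are homogeneous. So in estimates we may divide the $s_i$, the $F_i$, $T$ and $V$ by $s_3$, keeping $S_i=s_i^{-\gamma}$. In this \emph{unit normalization} we put $R=s_2$, and \eqref{kite} gives
\begin{equation}\label{unit}
\begin{gathered}
s_3=1,\qquad T+3V=n,\qquad R=1+kV,\qquad s_0=4R-\beta^2,\\
s_1=R+\tau=n+kV=T+nV .
\end{gathered}
\end{equation}
We shall use three consequences repeatedly.
\begin{itemize}
\item Since $0<V<n/3$, $R$ lies strictly between $1$ and $(1+\beta+\beta^2)/3$.
\item Since $s_0>s_2$, we have $R>\beta^2/3$.
\item If $A>0$, then $r:=R^\gamma=(1+\gamma\mu\beta)/(1+\gamma\mu)$ lies strictly between $1$ and $\beta$, and $F_2=RrF_3$.
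\end{itemize}

\begin{lemma}\label{mean}
If $|A|\le2$, then $g'(z)g'(z')\le g[z,z']^2$. If also $1\le g'(z)/g'(z')\le4$, then $g'(z)+2g'(z')\le3g[z,z']$.
\end{lemma}

\begin{proof}
With $g(z)/g(z')=e^{2\ell}$, we have
\[
\frac{g[z,z']}{\sqrt{g'(z)g'(z')}}=\frac{\gamma\sinh\ell}{\sinh\gamma\ell}\ge1 .
\]
For the second claim use $x+2\le3\sqrt x$ on $[1,4]$.
\end{proof}

\section{The degenerate exponents \texorpdfstring{$A=1$ and $A=2$}{A=1 and A=2}}\label{sec:deg}

For $m=1$, the following formula is equivalent to the one in \cite[Lemma~4.2]{HS}, where it is studied for $A\ge2$.

\begin{proposition}\label{deg}
The value $\beta=1$ is a zero of $h$ and gives the centered equilateral triangle. Moreover $h'(1)=s_3\Lambda$, where
\[
\Lambda=\frac{(3^\gamma-1)(3^\gamma m+3)}{\gamma\,3^\gamma(m+3)}-1 .
\]
For $A>0$, $\Lambda$ has the sign of $m-m_*(A)$. For $m=1$, it is negative for $1<A<2$, zero for $A=1,2$, and positive otherwise.
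\end{proposition}

\begin{proof}
At $\beta=1$ we have $s_0=s_1$ and $s_2=s_3$. So $W_\nu=0$ gives $s_1=3s_3$ and $h=0$. Both parts of $Q$ are least at $\kappa=2/3$, whence
\[
\min Q=\tfrac23F_1+2F_3=2s_3\Bigl(\frac\nu{S_1}+\frac\mu{S_3}\Bigr).
\]
The formula follows from Lemma~\ref{slope}, using $\mu=3\nu/m$, $\gamma(\mu+\nu)=S_3-S_1$ and $S_3=3^\gamma S_1$. For $\gamma>0$ we have $3^\gamma>1+\gamma$, which gives the first statement on signs. For $m=1$,
\[
4\gamma\Lambda=2\sqrt3\sinh\bigl((\gamma-\tfrac12)\ln3\bigr)-4(\gamma-\tfrac12).
\]
The right side vanishes at $\gamma=0,\frac12,1$. It is strictly concave for $\gamma<\frac12$ and strictly convex for $\gamma>\frac12$. This determines its sign.
\end{proof}

\section{Classification of concave configurations}\label{sec:concave}

In Lemmas~\ref{bounds}--\ref{neg} we consider a nontrivial solution, in the unit normalization unless stated otherwise.

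\subsection{The range \texorpdfstring{$\beta>1$}{beta>1} for positive exponents}

\begin{lemma}\label{bounds}
If $A>0$ and $\beta>1$, then $\beta<2$ and $F_2+2F_3\le3V$.
\end{lemma}

\begin{proof}
Here $s_3<s_2<s_0<s_1$, and \eqref{S} gives
\begin{equation}\label{gap}
k(S_2-S_0)=(S_3-S_2)+(S_0-S_1)>S_3-S_2 .
\end{equation}
Put $x=s_0/s_2=4-\beta^2/R$. Since $\psi$ is a decreasing convex function of $\ln s$, \eqref{gap} implies $k\ln x>\ln R$. That is, $x^k(4-x)>\beta^2$, and hence $x^{\beta-2}>\beta^2/4$. If $\beta\ge2$, this forces $\beta>2$ and
\[
\ln x>\frac{2\ln(\beta/2)}{\beta-2}\ge\frac4n .
\]
But $R<(1+\beta+\beta^2)/3$ gives $x<n^2/(1+\beta+\beta^2)$, so
\[
\ln x<2\ln\frac{n}{\beta+1/2}\le\frac3{\sqrt{n(\beta+1/2)}}<\frac4n .
\]
(In both displays we used that the logarithmic mean lies between the geometric and arithmetic means.) Thus $\beta<2$, and so $r<2$ and $R<7/3$.

Suppose $R\le2$, and put $L=\ln R$ and $u=\ln r\in(0,\ln2)$. By \eqref{F} and convexity in $u$,
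\[
k(F_2+2F_3)=L\int_0^1\bigl(Re^{\xi u}+2e^{-\xi u}\bigr)d\xi\le L\max\Bigl\{R+2,\frac{R+1}{\ln2}\Bigr\}.
\]
Now $(R+2)L/(R-1)\le(R+2)/\sqrt R\le3$. Also $(R+1)L/(R-1)=L\coth(L/2)$ is increasing and equals $3\ln2$ at $R=2$. So the right side is at most $3(R-1)=3kV$.

Suppose $R>2$. Then $\gamma<1$, and $x<1+\tau/R<5/2$. By \eqref{gap}, $r-1<1-x^{-\gamma}<3/5$. Hence $F_2/F_3=Rr<4$, and Lemma~\ref{mean} applies.
\end{proof}

\begin{lemma}\label{upper}
If $A>0$ and $\beta>1$, then $\min Q<2\beta^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bounds}, $0<k<1$. By \eqref{F}, $T/F_i=\psi'(s_i)/\psi[s_0,s_1]$ for $i=0,1$. Write $T/F_1=1-\varepsilon$, with $0<\varepsilon<1$. Since $|\psi'|$ is convex, $T/F_0\ge1+\varepsilon$. Also
\[
1-\varepsilon\ge(s_0/s_1)^{1+\gamma}\ge1-(1+\gamma)kT/n .
\]
We have $(1+\gamma)V\le2n/3$. This is clear if $\gamma\le1$. If $\gamma\ge1$, then $\gamma kV\le R^\gamma-1<k$, so $(1+\gamma)V<2$. Therefore
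\begin{equation}\label{eV}
\varepsilon V\le\tfrac23kT .
\end{equation}

Take $\kappa=2t(1-\varepsilon)+\varepsilon=2t+\sigma$, where $\sigma=(1-k)\varepsilon/n$. By the Cauchy--Schwarz inequality, $\kappa^2/(1+\varepsilon)\le4t^2(1-\varepsilon)+\varepsilon/2$. Using $n-2-(2-\beta)^2=k(4-\beta)$, we get
\[
Q_{\rm out}(\kappa)\le\frac{2\beta^2}nT-T\Bigl[(1-\varepsilon)\frac{2\beta^2k(4-\beta)}{n^2}+\varepsilon\Bigl(\frac{2\beta^2}n-\frac12\Bigr)\Bigr].
\]
Next,
\[
Q_{\rm in}(\kappa)=\frac{2\beta^2}n(F_2+2F_3)+4\beta\sigma(F_2-\beta F_3)+n\sigma^2(2F_2+\beta^2F_3).
\]
As $r<\beta$ and $F_3\le V$, we have $F_2-\beta F_3\le\beta kV^2\le\beta kVn/3$. By Lemma~\ref{bounds}, $2F_2+\beta^2F_3\le6V$. With \eqref{eV} and $k(1-k)\le1/4$, this gives
\[
Q_{\rm in}(\kappa)\le\frac{6\beta^2}nV+T\Bigl[\frac29\beta^2k+\varepsilon\,\frac{4k(1-k)^2}n\Bigr].
\]
Since $T+3V=n$, it remains to show that this bracket is smaller than the previous one. Both are affine in $\varepsilon$. At $\varepsilon=0$ we need $n^2<9(4-\beta)$, which holds as $\beta<2$. At $\varepsilon=1$, after multiplication by $n$, we have
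\begin{align*}
\tfrac29\beta^2kn+4k(1-k)^2&=\tfrac{14}3k-\tfrac19k^2(58-46k-2k^2)\\
&\le\tfrac{14}3k<\tfrac12+\tfrac72k+2k^2=2\beta^2-\tfrac n2.\qedhere
\end{align*}
\end{proof}

\subsection{The range \texorpdfstring{$\beta<1$}{beta<1} for positive exponents}

Put $j=1-\beta>0$. Here $F_1<T<F_0$, and \eqref{unit} gives
\begin{equation}\label{low}
\beta<R=1-jV,\qquad T/s_1=1-nV/s_1\le1-V .
\end{equation}

\begin{lemma}\label{nolower}
If $A\ge4$ and $m\ge1$, there is no solution with $0<\beta<1$.
\end{lemma}

\begin{proof}
By \eqref{S}, $S_3-S_1=\beta(1+n/m)(S_1-S_0)/j$. Dividing by $\gamma S_1$ and using $\gamma\ge2$,
\[
\frac{s_1^2-1}2\le\frac{s_1^\gamma-1}\gamma\le\beta(3+\beta)\frac{F_1}{s_1}\le\beta(3+\beta)(1-V).
\]
But $s_1-1=\tau-jV\ge\tau(1-V)$ and $s_1+1\ge2\tau$. Hence $\tau^2\le\beta(3+\beta)$, that is, $\beta\ge1$.
\end{proof}

\begin{lemma}\label{lower}
If $0<A\le4$ and $\beta<1$, then $\min Q>2\beta^2$.
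\end{lemma}

\begin{proof}
Minimizing the two parts of $Q$ separately gives $\min Q\ge2\beta^2(\mathcal O+\mathcal I)$, where
\[
\mathcal O=\frac1{2\beta^2/F_0+1/F_1},\qquad \mathcal I=\frac{nF_3}{2+\beta^2/(Rr)} .
\]
We show that $\mathcal O+\mathcal I>1$.

Put $x=s_0/s_1=1+jT/s_1\le2$. The ratio $F_1/T$ is the mean of $\xi^{-1-\gamma}$ on $[1,x]$. Since $\gamma\le2$, \eqref{low} gives
\[
\frac T{F_1}\le\frac{2x^2}{1+x}=1+(x-1)\frac{2x+1}{x+1}\le1+\frac53j(1-V).
\]
Together with $T<F_0$, this shows that $\mathcal O\ge T/a$, where $a=n-j(2\beta-\frac23+\frac53V)$.

Put $L=-\ln R$, $u=\gamma L$ and $y=\beta^2/R$. Then $ye^u=\beta^2/(Rr)<1$, so
\[
\frac{2+ye^u}{2+y}\le1+\frac{1-e^{-u}}2\le\frac{e^u-1}u=\frac{jF_3}L .
\]
Hence $\mathcal I\ge nL/(j(2+y))$. Moreover $L\ge2jV/(1+R)$, and
\[
\frac{(1+R)(2+y)}2=2+\beta^2-jV\Bigl(1-\frac y2\Bigr)\le b:=\frac{n^2}3+\frac23j^2-jV\Bigl(1-\frac\beta2\Bigr).
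\]
So $\mathcal I\ge nV/b$. Bounding $1/a$ and $1/b$ by their tangents at $n$ and $n^2/3$, we obtain $\mathcal O+\mathcal I\ge1+j\Phi(V)/n^3$, where
\[
\Phi(V)=n(n-3V)\bigl(2\beta-\tfrac23+\tfrac53V\bigr)+9V\bigl((1-\tfrac\beta2)V-\tfrac23j\bigr).
\]
This quadratic is concave, and $\Phi(n/3)=n\beta(4-\beta)/2>0$. There are three cases.

\emph{Case 1: $\beta\ge1/3$.} Then $\Phi(0)\ge0$, so $\Phi(V)>0$.

\emph{Case 2: $\beta<1/3$ and $R<2\beta$.} Then $\beta>1/5$, because $R>\tau/3$. Also $V>(1-2\beta)/j>1/2$. Since
\[
\Phi(\tfrac12)=n(\beta+\tfrac12)(2\beta+\tfrac16)+\tfrac{15}8\beta-\tfrac34>0,
\]
we again have $\Phi(V)>0$.

\emph{Case 3: $\beta<1/3$ and $R\ge2\beta$.} Then $\mathcal I\ge\frac25nF_3$, since $r>\beta$. Also $s_1\ge1+3\beta$, so $\mathcal O\ge F_1/(1+2\beta^2)\ge\frac25nF_1s_1^{-1-\gamma}$. By \eqref{S} and \eqref{F},
\[
F_3+F_1s_1^{-1-\gamma}=\frac{1-s_1^{-\gamma}}{\gamma\beta}\ge\frac{1-(1+3\beta)^{-2}}{2\beta}.
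\]
Thus
\[
\mathcal O+\mathcal I\ge\frac{3(2+\beta)(2+3\beta)}{5(1+3\beta)^2}>1,
\]
because $6\beta+36\beta^2<7$.
\end{proof}

\subsection{Negative exponents}

Now $m=1$. Put
\[
\rho_i=\frac{g'(z_i)}{g[z_1,z_2]},\qquad \rho_{ij}=\frac{g[z_i,z_j]}{g[z_1,z_2]},\qquad X=\frac{s_1}{s_2}=1+\frac\tau R .
\]
Before normalization, $h=0$ says that $s_3=2\nu g[z_1,z_2]$. So in the unit normalization
\[
(F_0,F_1,T)=\tfrac12(\rho_0,\rho_1,\rho_{01}),\qquad (F_2,F_3,V)=\tfrac n2(\rho_2,\rho_3,\rho_{23}).
\]
The identity $T+3V=n$ becomes
\begin{equation}\label{rho}
\rho_{01}/n+3\rho_{23}=2 .
\end{equation}
If $A>-2$, then $\rho_{01}>1$, because $z_0>z_2$. We also have
\begin{equation}\label{rho12}
\rho_1=\frac{pX(1-X^{-\delta})}{X-1},\qquad \rho_2=\frac{p(X^\delta-1)}{X-1}.
\end{equation}

\begin{lemma}\label{none}
If $A<0$, a nontrivial solution has $A>-4/3$ and $\beta>1$.
\end{lemma}

\begin{proof}
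If $A\le-2$, then $g$ is concave and $z_3<z_1$. So $\rho_{23}\ge1$, contrary to \eqref{rho}.

Let $-2<A\le-4/3$, so that $1<p\le3/2$. In this paragraph we use the original scale $S_i=1+\delta z_i$, and put $\varphi(S)=S^p$. By \eqref{rho}, $1-\rho_{23}>(n+1)/(3n)$. Since $S_1-S_3=(1-S_3)(n+1)/n$, this means
\begin{equation}\label{third}
3(1-S_3)\,\varphi[S_1,S_2,S_3]>\varphi[S_1,S_2].
\end{equation}
As $\varphi'''<0$, writing $S_1/S_2=e^{2\ell}$ we have
\[
\frac{\varphi[S_1,S_2,S_3]}{\varphi[S_1,S_2]}\le\frac{\varphi[S_1,S_2,0]}{\varphi[S_1,S_2]}=\frac{\sinh(p-1)\ell}{\sqrt{S_1S_2}\,\sinh p\ell}\le\frac1{3\sqrt{S_1S_2}} .
\]
Next, $S_3\ge S_3^p=2\delta\nu\,\varphi[S_1,S_2]\ge2\delta\nu\,\varphi[S_1,0]\ge2\delta\nu$. Therefore
\[
S_1S_2=1-2\delta\nu-\delta\nu(1-S_3)\ge(1-S_3)^2 .
\]
These two estimates contradict \eqref{third}.

Finally, let $A>-4/3$ and $\beta<1$. Then $\rho_{01}>\rho_1$, $\rho_{23}>\rho_2$ and $n<3$. Also $X<4$, since $R>\tau/3$. Apply $e^u-1-u\ge e^{-u}-1+u\ge0$ with $u=\delta\ln X$ in \eqref{rho12}. We obtain
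\[
2>3\rho_2+\frac{\rho_1}3\ge\frac{(9+X)\ln X}{3(X-1)} .
\]
But $\ln X-6(X-1)/(X+9)$ vanishes at $1$, increases and then decreases on $[1,4]$, and equals $\ln4-\frac{18}{13}>0$ at $4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{neg}
If $-4/3<A<0$ and $\beta>1$, then $\min Q<2\beta^2$.
\end{lemma}

\begin{proof}
Suppose first that $\beta\le3$. As $T>1/2$, we have $V<3/2$ and $F_2/F_3<R<4$. As $R>\max\{1,\beta^2/3\}$, we have $F_1/F_0<X<2+\sqrt3<4$. By Lemma~\ref{mean}, $F_2+2F_3\le3V$ and $F_1+2F_0\le3T$. Hence
\[
\frac{n^2}{2\beta^2}Q(2t)=2F_0+(2-\beta)^2F_1+n(F_2+2F_3)\le3T+3nV<n^2 .
\]

Now let $\beta\ge3$, that is, $\tau\ge4$. Take $\kappa=4\beta\tau/(2\tau^2+7)$ and put $\omega=2\tau-7/\tau$. The inequality $Q(\kappa)<2\beta^2$ becomes
\begin{equation}\label{goal}
16\rho_0+2(\omega-4)^2\rho_1+2(\omega+4)^2\rho_2+324\rho_3<4\omega^2+224 .
\end{equation}
Write $\rho=\rho_2<1$. Lemma~\ref{mean} and \eqref{rho} give $\rho_0\le\rho_1\le1/\rho$ and $\rho\rho_3<(2-1/n)^2/9$. So the left side of \eqref{goal} is less than
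\[
\Psi(\rho)=2(\omega+4)^2\rho+\frac{2(\omega-4)^2+C}\rho,\qquad
C=\begin{cases}141,&\tau\le6,\\160,&\tau>6.\end{cases}
\]
The function $\Psi$ is convex, and $\Psi(1)\le4\omega^2+224$. By \eqref{rho12} and $R>\beta^2/3$,
\[
\rho\ge\frac{\ln X}{X-1}\ge\frac2{1+X}>1-\frac3{2\tau-1+2/\tau}\ge\frac35 .
\]
If $\tau\le6$, then $25/4\le\omega\le11$, and on this interval
\[
15\bigl(\Psi(\tfrac35)-4\omega^2-224\bigr)=8\omega^2-256\omega+1253<0 .
\]
If $\tau>6$, then $\omega>10$, so $13\omega^2-120\omega+32>0$. This gives
\[
1-\rho<\frac3{\omega-1}<\frac{16(\omega-5)}{(\omega+4)^2}=1-\frac{2(\omega-4)^2+160}{2(\omega+4)^2},
\]
and hence $\Psi(\rho)\le\Psi(1)$. In both cases \eqref{goal} holds.
\end{proof}

\subsection{The nontrivial concave kite}

\begin{theorem}\label{count}
Suppose that $0<A\le4$, or that $A>0$ and $m\ge1$, or that $-4/3<A<0$ and $m=1$. If $\Lambda=0$, there is no nontrivial solution. If $\Lambda\ne0$, there is exactly one, and there $\beta-1$ and $-h'(\beta)$ have the sign of $\Lambda$.
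\end{theorem}

\begin{proof}
We use the original scale $s_i=g(z_i)$. If $A>0$ and $\beta\to0$, then $s_1,s_3\to1$ while $s_2$ stays away from $0$. So $h<0$ for small $\beta$.

We claim that $h<0$ for large $\beta$. Suppose $h\ge0$ along a sequence $\beta\to\infty$. By \eqref{grad}, $\beta^2s_3\le4s_2-s_0\le3$, and
\[
2\beta(s_1-s_2)=4s_2-s_0+n\beta s_3\le3+3n/\beta\longrightarrow6 .
\]
If $A>0$, then $s_3\to0$ forces $\nu\beta^2\to\infty$, whereas $s_1-s_2\ge\nu\beta$. If $A<0$, it forces $\nu\beta^2\to p$. Then $z_1,z_2\to0$, and $2\beta(s_1-s_2)\sim4\nu\beta\tau\to4p>6$. Both cases are contradictory.

By Lemmas~\ref{slope}, \ref{upper} and~\ref{neg}, $h'<0$ at every zero in $(1,\infty)$. So there is at most one such zero. It exists if $h'(1)>0$ and does not exist if $h'(1)<0$. For $A<0$ this finishes the proof, by Lemma~\ref{none} and $\Lambda>0$.

For $A>0$, Lemmas~\ref{nolower} and~\ref{lower} show that $h'>0$ at every zero in $(0,1)$. So there is one such zero if $h'(1)<0$, and none if $h'(1)>0$.

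Finally let $\Lambda=0$, that is, $m=m_*$. A zero in $(1,\infty)$ is simple and would persist when $m$ is slightly decreased, which makes $\Lambda<0$. This is impossible, because the argument on $(1,\infty)$ holds for all $A,m>0$. A zero in $(0,1)$ is excluded in the same way, by slightly increasing $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mass}]
The first part follows from Proposition~\ref{sym}(a), Proposition~\ref{deg} and Theorem~\ref{count}.

For the second part, let $\gamma$ be large, and take $\beta=1/2$ and
\[
(s_0,s_1,s_2,s_3)=(4R-\tfrac14,\,R+\tfrac32,\,R,\,1).
\]
Then \eqref{kite} holds. The difference $2(S_3-S_1)-(S_2-S_0)$ is negative at $R=2^{-1/\gamma}$ and positive at $R=1$. Choose $R$ between these values so that it vanishes, and define $m>0$ by \eqref{S}. Put
\[
\lambda'=2S_1-S_0=2S_3-S_2>0,\qquad \gamma\nu=2(S_1-S_0)/\lambda' .
\]
Then $S_i=\lambda'(1-\gamma z_i)$ for all $i$. After rescaling, we have a solution with $\beta=1/2$.

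As $\gamma\to\infty$ we have $R\to1$ and $S_2\to2$. Hence $m^{1/\gamma}\to2/5$, while $m_*^{1/\gamma}\to1/3$. So $m>m_*$ and $h'(1)>0$ for large $\gamma$. Since $h<0$ for large $\beta$, there is another solution with $\beta>1$.
\end{proof}

\section{Convex and collinear configurations}\label{sec:rest}

From now on $m=1$. By Proposition~\ref{sym}, a convex central configuration other than the square requires $\delta>1$, and it is a kite or an isosceles trapezoid. Put $\delta_*=-A_*/2>2$. For $\delta>0$, we have $1+2\delta>2^\delta$ if and only if $\delta<\delta_*$.

\begin{proposition}\label{convexkite}
Let $\delta>1$. There is exactly one non-square convex kite central configuration if $\delta>\delta_*$, and none otherwise.
\end{proposition}

\begin{proof}
Here $0<\tau<1$. Rescale so that $s_3=1$. By \eqref{kite}, $s_1$ and $s_2$ equal $(s_0+(1\pm\tau)^2)/4$, so $s_1-s_2=\tau$. The kite is central exactly when $S_i$ is an affine function, with positive coefficients, of
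\[
(z_i/\nu)=(1,\ \tau-1,\ -\tau-1,\ 1-\tau^2).
\]
With $D=\psi[s_1,s_2]$, the slope must be $D/2$, and the conditions are
\[
\mathcal A:=\frac{S_1+S_2}2+\Bigl(1-\frac{\tau^2}2\Bigr)D=1,\qquad
\mathcal B:=S_0-\frac\tau2(S_1-S_2)=1 .
\]
Since $z_1<z_3<z_0$, every solution $(\tau,s_0)$ lies in the region
\[
\Omega=\{\tau\ge0,\ s_0\ge1,\ s_1\le1\},
\]
on which $\tau<1$.

Let $1<\delta<2$, and put $M=(s_1+s_2)/2\in[\frac12+\frac{\tau^2}4,1)$. As $\psi'$ is concave, $D\ge\psi[0,2M]\ge1$. Hence $\mathcal A\ge M^2+2-2M>1$, and there is no solution.

Let $\delta\ge2$. On $\Omega$, the function $\mathcal B$ is strictly decreasing in $\tau$, and $\partial\mathcal B/\partial s_0\ge\delta-\delta/8>0$. The function $\mathcal A$ is strictly increasing in $s_0$. Since $\psi'$ is convex and $\psi''\ge\psi'$ on $(0,1]$, we have
\begin{align*}
\partial_\tau\frac{S_1+S_2}2&=\frac\tau4\bigl(\psi'[s_1,s_2]+\psi'(s_1)+\psi'(s_2)\bigr)\ge\frac{3\tau}4D,\\
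\partial_\tau D&=\frac{1+\tau}2\psi[s_1,s_1,s_2]-\frac{1-\tau}2\psi[s_1,s_2,s_2]\ge\frac\tau2\psi'[s_1,s_2]\ge\frac\tau2D .
\end{align*}
Thus $\partial_\tau\mathcal A\ge\tau(1-\tau^2)D/4$.

It follows that $\{\mathcal B=1\}\cap\Omega$ is an increasing graph, along which $\mathcal A$ is strictly increasing. It starts at $(0,1)$, where $\mathcal A=2^{-\delta}(1+2\delta)$. It ends on $s_1=1$, where
\[
\mathcal A=1+(1-S_2)\Bigl(\frac1\tau-\frac\tau2-\frac12\Bigr)>1 .
\]
So there is a solution with $\tau>0$ exactly when $1+2\delta<2^\delta$, and it is unique.
\end{proof}

\begin{proposition}\label{trap}
Let $\delta>1$. There is exactly one central configuration with distinct $d_i$ if $2<\delta<\delta_*$, and none otherwise. It is an isosceles trapezoid with unequal parallel sides.
\end{proposition}

\begin{proof}
By Proposition~\ref{sym}(c), $d=\sqrt p\,(a,-a,b,-b)$ with $0<b<a<1$. Put $P=ab$. The last assertion of Lemma~\ref{dz} becomes
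\begin{equation}\label{trapeq}
a^2(1-a^2)^p=b^2(1-b^2)^p=P\bigl((1+P)^p-(1-P)^p\bigr).
\end{equation}
Conversely, given a solution, put $\ell^2=(1-b^2)^p$. Then $(1-P)^p>\ell^2/2$, so there is an isosceles trapezoid with parallel sides $\ell$ and $\ell b/a$, and with squared legs $(1-P)^p$. By Ptolemy's theorem and \eqref{trapeq}, its squared diagonals are $(1+P)^p$. It is central by Lemma~\ref{dz}.

Write $b/a=e^{-u}$ with $u>0$. The first equation in \eqref{trapeq} gives
\[
a^2=\frac{1-e^{-2\delta u}}{1-e^{-2(\delta+1)u}},\qquad P=\frac{\sinh\delta u}{\sinh(\delta+1)u} .
\]
The second then reads $\Gamma(u)=1$, where
\[
\Gamma(u)=\frac{(1+P)^p-(1-P)^p}P\cdot\frac{\sinh\delta u}{(\sinh u)^p\,(\sinh(\delta+1)u)^{1-p}} .
\]
The function $y\coth y$ is increasing and strictly convex for $y>0$. So $P$ decreases with $u$. The first factor increases with $P$, because $x^{p-1}$ is convex. The second factor has negative logarithmic derivative by Jensen's inequality, since $\delta=p+(1-p)(\delta+1)$. Hence $\Gamma$ decreases strictly, from $\Gamma(0^+)=(1+2\delta)^p-1$ to $\Gamma(\infty)=2p$. It takes the value $1$ exactly when $2<\delta<\delta_*$.
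\end{proof}

For $A\ge1$ the next statement is a case of Moulton's theorem \cite{Moulton}, with its usual proof by convexity. That argument is not available for $A<1$.

\begin{proposition}\label{line}
If $A>-1$, there is exactly one collinear central configuration, and it is symmetric about its center. If $A\le-1$, there is none.
\end{proposition}

\begin{proof}
Put $b=1-A\ne1$, $\varphi(x)=x^b$ and $\chi(x)=x^{b-1}$. Let $u,v,w$ be the consecutive gaps, and let $L=u+v+w$. Subtracting consecutive equations in \eqref{cc}, we see that the configuration is central exactly when the following three numbers agree, their common value being $\lambda$:
\begin{align*}
\lambda_u&=2\chi(u)+\varphi[v,u+v]+\varphi[v+w,L],\\
\lambda_v&=2\chi(v)+\varphi[u,u+v]+\varphi[w,v+w],\\
\lambda_w&=2\chi(w)+\varphi[v,v+w]+\varphi[u+v,L].
\end{align*}

Let $b\ge2$, and assume $u\ge w$. Then
\[
\varphi[u,u+v,L]\ge\varphi[w,v,v+w]\ge\varphi[w,v,0]=\chi[v,w].
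\]
Therefore
\begin{align*}
\lambda_w-\lambda_v&=2(w-v)\chi[v,w]+(v-w)\varphi[w,v,v+w]+(v+w)\varphi[u,u+v,L]\\
&\ge2w\chi[v,w]>0,
\end{align*}
and there is no solution.

Let $b<2$. A symmetric configuration, with $v=1$ and $u=w=x$, is central exactly when
\[
E(x):=x^{b-1}-1+\varphi[1,1+2x]-\varphi[x,1+x]=0 .
\]
The limits of $E$ at $0$ and $\infty$ are $+\infty$ and $-1$ if $b<1$, and $b-2$ and $+\infty$ if $b>1$. So a symmetric solution exists.

If $b\le0$, the function $f_A$ of Section~\ref{sec:morse} is strictly convex on collinear configurations with a given order. This gives uniqueness. Let $0<b<2$. We have
\[
\lambda_u-\lambda_w=(u-w)\bigl(2\chi[u,w]-(u+w)\varphi[v,u+v,v+w,L]\bigr).
\]
Both $\chi'$ and $-\varphi'''$ have the sign of $b-1$, so every solution has $u=w$. Since $x^{b-2}$ is decreasing and convex,
\[
\frac{E'(x)}{b(b-1)}\ge\frac{x^{b-2}}b+(1+2x)^{b-2}-\frac{x^{b-2}+(1+x)^{b-2}}2 .
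\]
For $b<1$ this is positive because $1/b>1$. For $b>1$ it is positive because $1/b>1/2$ and $(1+2x)^{b-2}>\frac12(1+x)^{b-2}$. So $E$ has only one zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
Proposition~\ref{line} gives the collinear case. By Lemma~\ref{dz}, any other central configuration has no three bodies on a line. By Proposition~\ref{sym}, it is a square, a concave kite or, for $A<-2$, a convex kite or an isosceles trapezoid. Proposition~\ref{deg}, Lemma~\ref{none} and Theorem~\ref{count} count the concave kites. Propositions~\ref{convexkite} and~\ref{trap} count the last two types.

A kite with $\beta\ne\pm1$ and an isosceles trapezoid with unequal parallel sides each have exactly one reflection axis. The other configurations have at least two. The corollary is the case $A=-2a>0$.
\end{proof}

\section{Nondegeneracy and Morse indices}\label{sec:morse}

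Let $A>0$. Hampton's function \cite{Hampton} is
\[
f_A(q)=2\sum_i|q_i|^2+\frac1{A-2}\sum_{i<j}r_{ij}^{2-A},
\]
where the second term is read as $-\sum_{i<j}\ln r_{ij}$ if $A=2$. Its critical points are the centered solutions of \eqref{cc} with $\lambda=4$. Translations are positive directions of the Hessian, and they split off. The coefficient of $s^i$ in $M_A(s)$ is the number of labeled critical points of index $i$, modulo rotation.

\subsection{Noncollinear configurations}

For $A=3$, the reduction of the Hessian to a form in two variables is due to Santoprete \cite{San} and Tomar \cite[Section~3]{Tomar}. The same argument works for all $A>0$.

\begin{lemma}\label{index}
At a noncollinear critical point, the Hessian of $f_A$ modulo rotation has the same index and nullity as the following quadratic form on $\mathbb R^2$:
\[
\mathcal H(v)=2|v|^2-\min\Bigl\{\sum_{i<j}g'(d_id_j)(\eta_id_j+\eta_jd_i)^2:\ \sum\eta_i=0,\ \sum\eta_iq_i=v\Bigr\}.
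\]
\end{lemma}

\begin{proof}
On centered configurations $f_A=\sum_{i<j}\phi(s_{ij})$, with $\phi'=(1-\psi)/2$. For a centered variation $E$, put $\sigma_{ij}=2(q_i-q_j)\cdot(E_i-E_j)$ and $w=\sum d_iE_i$. The Hessian is
\[
\gamma\bigl(\|\sigma\|^2-|w|^2\bigr),\qquad \|\sigma\|^2=\sum_{i<j}\frac{\sigma_{ij}^2}{2g'(d_id_j)} .
\]
If $\sum\eta_i=0$ and $\sum\eta_iq_i=v$, expansion gives
\begin{equation}\label{dual}
\sum_{i<j}(\eta_id_j+\eta_jd_i)\sigma_{ij}=-2v\cdot w .
\end{equation}
Only infinitesimal rotations have $\sigma=0$. Taking $\eta=d$ and counting dimensions, we see that $\sigma$ ranges over the hyperplane $\sum d_id_j\sigma_{ij}=0$. Moreover $w=K\sigma$ for a linear map $K$ on this hyperplane.

By \eqref{dual}, the squared norm $\|K^*v\|^2$ of the functional $\sigma\mapsto v\cdot w$ is half the minimum in the statement. The lemma follows, since $I-K^*K$ and $I-KK^*$ have the same index and nullity.
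\end{proof}

For a kite, $\mathcal H$ is invariant under the reflection. So it is diagonal in the directions $q_3-q_4$ and $q_1-q_2$. For the first direction take $\eta=\sqrt\nu\beta(0,0,1,-1)-\frac\kappa2d$. For the second, $\eta=(1,-1,0,0)$ is the minimizer by symmetry. For $\beta>0$ we obtain, using Lemma~\ref{slope},
\begin{align*}
\mathcal H(q_3-q_4)&=2s_3-\beta^{-2}\min Q=-2h'(\beta),\\
\mathcal H(q_1-q_2)&=2(s_0-\beta^2F_1-nF_2).
\end{align*}

At the nontrivial concave kite, \eqref{unit} gives $s_0=(2-\beta)T+nV$. Each of $\beta^2-(2-\beta)$, $F_1-T$ and $F_2-V$ has the sign of $\beta-1$. Hence $\mathcal H(q_1-q_2)$ has the sign of $1-\beta$. By Theorem~\ref{count}, $\mathcal H(q_3-q_4)$ has the opposite sign. So this kite is nondegenerate of index one.

At the centered triangle, $\mathcal H$ is a multiple of $|v|^2$ by rotational symmetry, and it has the sign of $-\Lambda$. By Proposition~\ref{deg}, the triangle has nullity two for $A=1,2$. Otherwise it is nondegenerate, of index zero if $1<A<2$ and of index two if $0<A<1$ or $A>2$.

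At the square, $\mathcal H$ is again a multiple of $|v|^2$. By convexity of $g$,
\[
\mathcal H(q_1-q_2)=2g(\nu)-4\nu g'(-\nu)>0 .
\]
So the square is nondegenerate of index zero.

\subsection{The collinear configuration and the Morse polynomial}

\begin{proposition}
For $A>0$, the collinear configuration is nondegenerate of index two.
\end{proposition}

\begin{proof}
Scale the gaps to be $1,v,1$, and keep the notation $b=1-A$ and $\varphi(x)=x^b$. Let $\mathcal L$ be the graph Laplacian with weights $S_{ij}$. Up to a positive factor, the Hessian is $\lambda-b\mathcal L$ along the line and $\lambda-\mathcal L$ across it.

The constant vector, the position vector and $(1,-1,-1,1)$ are eigenvectors of $\mathcal L$, with eigenvalues $0$, $\lambda$ and $\mu_2=2(S_{12}+S_{13})$. From the trace, the last eigenvalue is $\mu_3=2\Sigma-\lambda$, where $\Sigma=S_{12}+S_{13}+S_{14}+S_{23}$. Since $1=S_{12}>S_{13}>S_{14}$, the equations \eqref{cc} at $q_1$ and $q_2$ give
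\begin{align*}
\frac\lambda2&=S_{14}+\frac{S_{12}+(1+v)S_{13}}{2+v}<S_{14}+S_{12},\\
\frac\lambda2&=S_{23}+\frac{(1+v)S_{13}-S_{12}}v<S_{23}+S_{13}.
\end{align*}
Hence $\mu_2,\mu_3>\lambda$. So the transverse block has index two, and its kernel is the rotation.

The other block is positive definite if $b\le0$. Let $0<b<1$. From the proof of Proposition~\ref{line}, and since $\varphi'$ is convex and decreasing,
\begin{align*}
\lambda&=2+2\varphi[v,2+v]>2+2bS_{13},\\
\lambda&=2S_{23}+2\varphi[1,1+v]>2S_{23}+2bS_{14}.
\end{align*}
The first inequality gives $\lambda>b\mu_2$. Adding $b$ times the second to it gives
\[
(1+b)\lambda>2b\Sigma+2(1-b)(1-bS_{14})>2b\Sigma,
\]
that is, $\lambda>b\mu_3$. So this block is again positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{morse}]
By Theorem~\ref{main}, we have examined all critical points. The rotation groups of the square, the concave kite, the centered triangle and the collinear configuration have orders $4$, $1$, $3$ and $2$. So they contribute $6$, $24$, $8$ and $12$ labeled critical points modulo rotation. Their indices are $0,1,0,2$ for $1<A<2$, and $0,1,2,2$ for $0<A<1$ or $A>2$. Summing gives the two polynomials.
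\end{proof}

\end{document}
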